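\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ran}{\mathbb{R}_{\textnormal{an}}}
\newcommand{\Rae}{\mathbb{R}_{\textnormal{an,exp}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\oi}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\hoi}[2]{\mathopen{]}#1,#2\mathclose{]}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\st}{st}

\begin{document}

\begin{center}
{\Large\bf Global Complexification of Real Analytic\\[1mm]
$\Rae$-Definable Functions}
\end{center}
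\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.}
We prove that every real analytic function definable in $\Rae$ has a
definable holomorphic extension, and that this holds uniformly in definable
families. The extension is a globally subanalytic expression in a finite jet
of the function. It is log-analytic if the function is, and both are always
restricted log-exp-analytic. We also show that the set of points at which an
$\Rae$-definable function is real analytic is definable, and we give an
o-minimal expansion of $\Ran$ without global complexification.}

\section*{Introduction}

A real analytic function on an open subset of $\R^m$ extends holomorphically
to a complex neighborhood of its domain. If the function is definable in an
o-minimal structure (see van den Dries~\cite{vdD}), one wants the extension
to be definable too, so that the tame complex analysis of Peterzil and
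Starchenko~\cite{PS} applies to it. Taylor expansion does not give this,
because it is not a first-order construction. The resulting problem goes back
to Kaiser~\cite{K1}.

\medskip\noindent{\bf Question.}
{\it Which o-minimal structures on the real field have global
complexification, meaning that every definable real analytic function has a
definable holomorphic extension?}

\medskip
Kaiser proved global complexification, also with parameters, for the real
field~\cite{K2} and for the structure $\Ran$ of globally subanalytic
sets~\cite{K1}. He observed that it fails for $\R_{\exp}$ by a theorem of
Bianconi~\cite{B}. For $\Rae$, the expansion of $\Ran$ by the exponential
function, he settled the case of one variable without parameters. Kaiser and
Speissegger~\cite{KS} later gave a quantitative version of this case.

In several variables the strongest result known to us is due to
Opris~\cite{O1}. He proved that a real analytic function has a definable
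holomorphic extension if it is \emph{restricted log-exp-analytic}. This means
that it is built piecewise from globally subanalytic functions, the
logarithm, and exponentials of locally bounded functions. He asked whether
this hypothesis can be dropped, whether it even holds automatically, and
whether log-analytic functions have log-analytic extensions
\cite[Section~10]{O1}. The recent complex preparation theorem of Binyamini,
Carmon and Novikov~\cite{BCN} expresses definable functions through
holomorphic ones cell by cell. The difficulty here is different: one has to
extend across the boundaries of the cells.

We answer the three questions of Opris affirmatively. From now on, definable
means definable in $\Rae$ unless another structure is named.

\medskip\noindent{\bf Theorem A.}
{\it Let $U\subset\R^m$ be open and let $f:U\to\R$ be definable and real
analytic. Then $f$ extends to a definable holomorphic function on a definable
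open set $V\subset\C^m$ containing $U$. Thus $\Rae$ has global
complexification.}

\medskip
The extension is given by a formula, which also works with parameters. We
write $j^Ng(x)\in\R^L$, where $L=\binom{N+m}{m}$, for the tuple of partial
derivatives of order at most $N$ of a function $g$ at $x\in\R^m$.

\medskip\noindent{\bf Theorem B.}
{\it Let $X\subset\R^n\times\R^m$ and $f:X\to\R$ be definable. Assume that
for every $t\in\R^n$ the fiber $X_t$ is open and $f_t$ is real analytic. Then
there are $N\in\N$ and globally subanalytic functions $\rho:\R^L\to[0,1]$ and
$\Phi:\R^L\times\C^m\to\C$ with the following property. Put
\[
Z:=\{(t,x+iy)\mid (t,x)\in X,\ y\in\R^m,\ |y|<\rho(j^Nf_t(x))\},
\]
\[
F:Z\to\C,\qquad F(t,x+iy):=\Phi(j^Nf_t(x),iy).
\]
Then $X\subset Z$ and $F|_X=f$, and for every $t$ the fiber $Z_t$ is open and
$F_t$ is holomorphic.}

\medskip\noindent{\bf Example.}
For $f(t,x)=e^{x/t}$ with $t>0$ one can take $N=1$,
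$\rho(b_0,b_1)=\min\{1,b_0/b_1\}$ and $\Phi(b_0,b_1,z)=b_0e^{b_1z/b_0}$, for
$b_0,b_1>0$ and $|z|<\rho(b_0,b_1)$. Although every $f_t$ is entire, no strip
of fixed width works for all $t$, since the sine function is not definable.

\medskip
The formula shows that $F$ is no more complicated than $f$.

\medskip\noindent{\bf Theorem C.}
{\it Let $f$ and $F$ be as in Theorem~B.
\begin{itemize}
\item[(1)] If $f$ is definable in a structure $\mathcal S$ between $\Ran$ and
$\Rae$, then so is $F$. Hence every such structure has parametric global
complexification.
\item[(2)] If $f$ is log-analytic of order at most $r$, then so is $F$.
\item[(3)] The function $f$ is restricted log-exp-analytic in $x$, and $F$ is
restricted log-exp-analytic in $z=x+iy$.
\end{itemize}}

Part~(1) covers the expansions of $\Ran$ by real power functions. By
part~(3), Theorems~A and~B of~\cite{O1} hold for all definable real analytic
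functions. Our proofs use neither these theorems nor those of~\cite{K1}.

The same method has a further consequence.

\medskip\noindent{\bf Theorem D.}
{\it Let $U\subset\R^m$ be open and let $f:U\to\R$ be definable. Then the set
of points at which $f$ is real analytic is definable.}

\medskip
For smaller classes of functions this follows from versions of Tamm's
theorem, due to van den Dries and Miller~\cite{DM2}, Kaiser and
Opris~\cite{KO}, and Opris~\cite{O2}. Tamm's theorem fails in $\Rae$. So does
Theorem~D with parameters: for $t>0$ the function $x\mapsto|x|^{2t}$ is
analytic at $0$ exactly when $t\in\N$ (see~\cite{KO}).

Finally, Theorem~C(1) does not extend to all o-minimal expansions of $\Ran$.
In these, every real analytic function has definable holomorphic extensions
locally. So the next result settles the problem, raised in
\cite[Section~2]{O1}, whether local complexification implies global
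complexification.

\medskip\noindent{\bf Theorem E.}
{\it There is a polynomially bounded o-minimal expansion of $\Ran$ which does
not have global complexification.}

\medskip
The main step towards Theorems~A--D is a normal form for germs
(Theorem~\ref{normal}): all members of a definable family of analytic germs
arise from \emph{one} convergent power series by specializing parameters and
rescaling. To prove it we evaluate the family at an infinitesimal point of an
elementary extension. If $\exp$ or $\log$ contributed to the result in an
essential way, subtracting a suitable globally subanalytic function would
leave a leading term that is not a monomial with rational exponents.
Analyticity and o-minimality rule this out. The valuation theory behind this
argument comes from van den Dries, Macintyre and Marker~\cite{DMM}.

Section~1 collects the definitions and the cited results. Section~2 contains
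the valuation theory and Section~3 the normal form. In Section~4 we prove
Theorems~A, B, C(1) and~D. The rest of Theorem~C is proved in Section~5, and
Theorem~E in Section~6. Section~7 states what remains open.

\medskip\noindent{\bf Notation:}
We put $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The Euclidean norm is
$|\cdot|$, the characteristic function of a set $P$ is $\one_P$, and
$\dist(x,\emptyset)=\infty$. For $x\in\R_{>0}^m$ and $q\in\R^m$ we write
$x^q=x_1^{q_1}\cdots x_m^{q_m}$. For $X\subset\R^n\times\R^m$ and a function
$f$ on $X$ we write $X_t=\{x\mid(t,x)\in X\}$ and $f_t=f(t,\cdot)$. We call
$X$ \emph{fiberwise open} if every $X_t$ is open.

\medskip\noindent{\bf Conventions:}
Definitions may use real parameters. We set $\log(x)=0$ for $x\le0$ and write
$\log_k$ for the $k$-th iterate of $\log$. We identify $\C$ with $\R^2$. A
complex valued function belongs to a class of real functions if its real and
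imaginary parts do.

\section{Preliminaries}

\subsection{The Structures $\Ran$ and $\Rae$}

The structure $\Ran$ is generated over the real field by the restrictions to
the cubes $[-1,1]^k$ of functions which are real analytic on a neighborhood
of the cube. Its definable sets and functions are called \emph{globally
subanalytic}. By a \emph{term} we mean an expression built from variables by
applying globally subanalytic functions $\R^k\to\R$, $\exp$ and $\log$.

\begin{fact}[\cite{DM1} and {\cite[Corollary~4.7]{DMM}}]\label{terms}
The structure $\Rae$ is o-minimal. For every definable $f:\R^n\to\R$ there
are finitely many terms such that $f$ agrees at each point with one of them.
\end{fact}

\begin{fact}[Lion and Rolin {\cite[Section~1]{LR}}]\label{LR}
Let $g:\R^n\times\R\to\R$ be globally subanalytic. Then $\R^n\times\R$ has a
finite partition into globally subanalytic sets $C$ of the following two
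kinds. Either $C$ lies in the graph of a globally subanalytic function
$\R^n\to\R$, or for all $(t,x)\in C$ we have $x\ne\theta(t)$ and
\[
g(t,x)=a(t)\,|x-\theta(t)|^{q}\,
\omega\bigl(b_1(t)|x-\theta(t)|^{p_1},\ldots,b_l(t)|x-\theta(t)|^{p_l}\bigr).
\]
Here $a,\theta,b_1,\ldots,b_l$ are globally subanalytic,
$q,p_1,\ldots,p_l\in\Q$, the arguments of $\omega$ lie in $[-1,1]$, and
$\omega$ is real analytic and positive on a neighborhood of $[-1,1]^l$.
\end{fact}

From~\cite{vdD} we use cell decomposition and the inequality
$\dim(\overline C\setminus C)<\dim C$ for non-empty definable $C$. In
particular, a definable set which is countable or discrete is finite.

\begin{lemma}\label{finite}
Let $q:S\to\R^m$ be definable. Let $A$ be a relatively open subset of $S$,
not necessarily definable. If $q(A)$ is countable, then it is finite.
\end{lemma}

\begin{proof}
Let $S'$ be the set of points of $S$ which lie in an open ball $B$ such that
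$q(B\cap S)$ is finite. Since finiteness can be expressed by discreteness,
$S'$ is definable. If $B\cap S\subset A$, then $q(B\cap S)$ is definable and
countable, hence finite. So $A\subset S'$. Countably many of the balls in
question cover $S'$. Therefore the definable set $q(S')$ is countable, hence
finite.
\end{proof}

\subsection{Global Complexification and Two Classes of Functions}

The following notions are taken from \cite{K1}, \cite{LR} and
\cite[Sections~2 and~3]{O1}. We state them in an equivalent short form. Let
$X\subset\R^n\times\R^m$ be definable.

\begin{definition}
Let $X$ be fiberwise open. A \textbf{parametric global complexification} of
$f:X\to\R$ is a function $F:Z\to\C$ on a fiberwise open set
$Z\subset\R^n\times\C^m$ such that $X\subset Z$, $F|_X=f$, and every $F_t$ is
holomorphic. A structure $\mathcal S$ \textbf{has parametric global
complexification} if every such $\mathcal S$-definable $f$, with all $f_t$
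real analytic, has an $\mathcal S$-definable one.
\end{definition}

\begin{definition}
The \textbf{log-terms of depth} $0$ are the globally subanalytic functions.
The log-terms of depth at most $r+1$ are the functions
\[
G(\tau_1,\ldots,\tau_k,\log\tau_1,\ldots,\log\tau_k),
\]
where $G$ is globally subanalytic and the $\tau_i$ are log-terms of depth at
most $r$. A function on $X$ is \textbf{log-analytic of order at most $r$} if
$X$ has a finite partition into definable sets on each of which the function
agrees with a log-term of depth at most $r$. It is \textbf{log-analytic} if
this holds for some $r$.
\end{definition}

Note that $\one_P$ is log-analytic for every definable $P\subset X$.

\begin{definition}
Let $X$ be fiberwise open. A function $g:X\to\R$ is \textbf{locally bounded
in $x$} if each $g_t$ is locally bounded on $X_t$. The \textbf{restricted
log-exp-analytic functions in $x$} form the smallest class of functions
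$X\to\R$ with the following properties.
\begin{itemize}
\item[(a)] It contains the log-analytic functions.
\item[(b)] With $g_1,\ldots,g_k$ it contains $G(g_1,\ldots,g_k)$ for every
log-analytic function $G:\R^k\to\R$.
\item[(c)] With $g$ it contains $\exp(g)$, provided that $g$ is locally
bounded in $x$.
\end{itemize}
\end{definition}

\section{Subfields of Elementary Extensions}

In this section $M^*$ is an elementary extension of $\Rae$. Definable sets
and functions extend to $M^*$, and we keep their names.

For $S\subset M^*$ let $\gen S$ be the set of values of globally subanalytic
functions at tuples from $S$. It is a subfield containing $\R$. We call $K$
an \textbf{an-field} if $K=\gen K$, and we put $K\gen S:=\gen{K\cup S}$. The
operator $\gen{\cdot}$ is the definable closure in an o-minimal structure, so
it has the exchange property~\cite{PiS}: if $g\in K\gen y\setminus K$, then
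$y\in K\gen g$.

An element $g\in M^*$ is \emph{finite} if $|g|\le k$ for some $k\in\N$, and
\emph{infinitesimal} if $|g|<1/k$ for all $k\in\N$. A finite $g$ differs from
a unique real number $\st(g)$ by an infinitesimal. Let $v$ be the valuation
whose valuation ring consists of the finite elements. The value group $vK$ of
an an-field $K$ is a $\Q$-vector space. Convergent real power series can be
evaluated at infinitesimal tuples. This respects sums, products and
composition, since these identities hold on a real neighborhood of~$0$.

Let $K$ be an an-field and $y\in M^*\setminus K$. By Fact~\ref{LR}, every
non-zero element of $K\gen y$ has the form
\begin{equation}\label{prep}
a\,|y-\theta|^q\,\omega\bigl(b_1|y-\theta|^{p_1},\ldots,b_l|y-\theta|^{p_l}\bigr),
\qquad a,\theta,b_1,\ldots,b_l\in K,
\end{equation}
with $q$, $p_i$, $\omega$ as stated there and with arguments in $[-1,1]$.

The lemmas below are variants of arguments in~\cite{DMM}. Lemma~\ref{valprop}
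is a form of the valuation property (see also~\cite{DS}). We derive them from
\eqref{prep} in the form that we need.

\subsection{Independent Elements}

\begin{definition}
Let $K$ be an an-field. A set $Y$ of positive elements of $M^*$ is
\textbf{independent over $K$} if the family $(v(y))_{y\in Y}$ is
$\Q$-linearly independent modulo $vK$. A \textbf{monomial} is then an element
$ay^p$, where $a\in K$, $y=(y_1,\ldots,y_k)$ is a tuple of distinct elements
of $Y$, and $p\in\Q^k$.
\end{definition}

\begin{lemma}\label{series}
Let $Y$ be independent over the an-field $K$. Every non-zero $g\in K\gen Y$
can be written as
\begin{equation}\label{ser}
g=\mathfrak m\cdot H(\mathfrak m_1,\ldots,\mathfrak m_l),
\end{equation}
where $\mathfrak m$ is a monomial, $\mathfrak m_1,\ldots,\mathfrak m_l$ are
infinitesimal monomials, and $H$ is a convergent real power series with
$H(0)=1$. Consequently:
\begin{itemize}
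\item[(1)] $v(K\gen Y)=vK\oplus\bigoplus_{y\in Y}\Q\,v(y)$;
\item[(2)] $\log(K\gen Y)\subset K\gen{Y\cup\log(Y)\cup\log(K)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a non-zero element \emph{prepared} if it has the form \eqref{ser}.
Products of prepared elements are prepared, and so are rational powers of
their absolute values.

A finite monomial $ay^p$ with $p\neq0$ is infinitesimal, by independence. A
finite $a\in K$ is the sum of $\st(a)$ and an infinitesimal monomial. So
every finite prepared element is a convergent real power series in
infinitesimal monomials. Composition of power series now gives the following
rule.
\begin{itemize}
\item[$(*)$] Let $g_1,\ldots,g_l$ be finite, each of them zero or prepared.
Let $\omega$ be real analytic and non-zero at $(\st g_1,\ldots,\st g_l)$.
Then $\omega(g_1,\ldots,g_l)$ is prepared.
\end{itemize}

We may assume that $Y=\{y_1,\ldots,y_k\}$ is finite, and we use induction on
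$k$. The case $k=0$ is trivial. Let $k>0$ and
$K':=K\gen{y_1,\ldots,y_{k-1}}$. The non-zero elements of $K'$ are prepared
in terms of $y_1,\ldots,y_{k-1}$, so $v(y_k)\notin vK'$. Hence for non-zero
$\theta\in K'$ one of $\theta/y_k$ and $y_k/\theta$ is infinitesimal. Since
\[
y_k-\theta=y_k(1-\theta/y_k)=-\theta(1-y_k/\theta),
\]
rule $(*)$ shows that $y_k-\theta$ is prepared. This is also true for
$\theta=0$. By \eqref{prep} and $(*)$, every non-zero element of
$K'\gen{y_k}$ is prepared.

Statement (1) follows from $v(g)=v(\mathfrak m)$. For (2), let $g>0$ and
$\mathfrak m=ay^p$. Then $a>0$ and
$\log g=\log a+\sum_ip_i\log y_i+(\log H)(\mathfrak m_1,\ldots,\mathfrak m_l)$.
\end{proof}

\begin{lemma}\label{valprop}
Let $Y$ be independent over the an-field $K$ and let
$g\in K\gen Y\setminus K$. Then there is $\theta\in K$ with
$v(g-\theta)\notin vK$.
\end{lemma}

\begin{proof}
Let $K'$ be any an-field and $y\notin K'$. By \eqref{prep}, the space
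$v(K'\gen y)$ is spanned by $vK'$ and the values $v(y-\theta)$ with
$\theta\in K'$. Suppose that $v(y-\theta_0)\notin vK'$ for some
$\theta_0\in K'$. Then for every other $\theta\in K'$ we have
$v(y-\theta)=\min\{v(y-\theta_0),v(\theta_0-\theta)\}$. So adjoining one
element to an an-field enlarges the value group by at most one dimension.

Choose $y_1,\ldots,y_k\in Y$ with $g\in K'':=K\gen{y_1,\ldots,y_k}$ and $k$
minimal. Then $k\ge1$, and exchange gives $K''=K\gen{g,y_1,\ldots,y_{k-1}}$.
Hence $vK''$ has dimension at most $k-1$ over $v(K\gen g)$. It has dimension
$k$ over $vK$. So $v(K\gen g)\ne vK$, and the description of $v(K\gen g)$ in
the first paragraph yields $\theta$.
\end{proof}

\subsection{Flags}

Let $M$ be an elementary substructure of $M^*$ containing $\R$.

\begin{definition}
A tuple $\xi=(\xi_1,\ldots,\xi_m)$ in $M^*$ is a \textbf{flag over $M$} if
for every $j$ we have $0<\xi_j<c$ for all positive $c\in M_{j-1}$. Here
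$M_{j-1}$ is the definable closure of $M\cup\{\xi_1,\ldots,\xi_{j-1}\}$ in
the language of $\Rae$.
\end{definition}

By compactness, every $M$ has an elementary extension containing a flag over
$M$. For a formula $\varphi(x_1,\ldots,x_m)$ we write $\forall^+x\;\varphi$
for the formula
\[
\exists\varepsilon_1>0\ \forall x_1\in\oi0{\varepsilon_1}\ \cdots\
\exists\varepsilon_m>0\ \forall x_m\in\oi0{\varepsilon_m}\ \ \varphi .
\]
A subset of $M^*$ which is definable over $M_{j-1}$ has its finitely many
boundary points in $M_{j-1}$. So it contains $\xi_j$ if and only if it
contains some interval $\oi0\varepsilon$. Applying this for $j=m,\ldots,1$ we
obtain, for every $\varphi$ with parameters in $M$,
\begin{equation}\label{flag}
\varphi(\xi)\text{ holds in }M^*\quad\Longleftrightarrow\quad
\forall^+x\;\varphi(x)\text{ holds in }M.
\end{equation}
In particular, $\forall^+$ commutes with conjunction.

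\begin{lemma}\label{closure}
Let $\xi$ be a flag over $M$. Put $\ell_{j,k}:=\log_k(1/\xi_j)$ for
$1\le j\le m$ and $k\in\N_0$, and let $Y_0$ be the set of these elements.
\begin{itemize}
\item[(1)] A finite product $\ell^p=\prod\ell_{j,k}^{p_{j,k}}$ with rational
exponents, not all zero, is either larger than all elements of $M$ or smaller
than all positive elements of $M$. In particular, $Y_0$ is independent over
$M$.
\item[(2)] There is a set $Y\supset Y_0$, independent over $M$, such that
$M\gen Y$ is closed under all definable functions.
\end{itemize}
\end{lemma}

\begin{proof}
(1): Since $M_{j-1}$ is closed under $\exp$, each $\ell_{j,k}$ exceeds all
elements of $M_{j-1}$. Also $\ell_{j,k}>\ell_{j,k+1}^{\,d}$ for all $d\in\N$.
Among the pairs with $p_{j,k}\neq0$, take $j$ maximal and then $k$ minimal.
For positive $c\in M$, the quotient $c\,\ell^p/\ell_{j,k}^{p_{j,k}}$ lies
between $\ell_{j,k+1}^{-d}$ and $\ell_{j,k+1}^{\,d}$ for some $d\in\N$. So
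$c\,\ell^p>1$ for all such $c$ if $p_{j,k}>0$, and $c\,\ell^p<1$ for all such
$c$ if $p_{j,k}<0$.

(2): Consider the sets $Y\supset Y_0$ which are independent over $M$ and
satisfy $\log(Y)\subset M\gen Y$. The set $Y_0$ is one of them, and by Zorn's
lemma there is a maximal one, $Y$. By Lemma~\ref{series}(2), $K:=M\gen Y$ is
closed under $\log$.

Let $g\in K$. If $v(e^g)\notin vK$, then $Y\cup\{e^g\}$ contradicts
maximality. So $v(e^g)=v(h)$ for some positive $h\in K$. Then $g-\log h$ is a
finite element of $K$. Since $\exp$ is globally subanalytic on bounded
intervals, $e^g=h\exp(g-\log h)\in K$. Thus $K$ is closed under all terms,
and we conclude with Fact~\ref{terms}.
\end{proof}

\section{A Normal Form for Definable Families of Analytic Germs}

Throughout this section, $T\subset\R^n$ and $f:T\times\R^m\to\R$ are
definable. We fix a relatively open subset $A$ of $T$ such that $f_t$ is real
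analytic at $0$ for every $t\in A$. The set $A$ need not be definable. We
will use $A=T$ for Theorem~B and the general case for Theorem~D.

\begin{theorem}\label{normal}
There are $l\in\N$ and a real power series $\Psi$ in $l+m$ variables,
absolutely convergent on the closed polydisc of radius $2$, with the
following property. For every $t\in A$ there are $c\in\R$, $a\in[-1,1]^l$ and
$\delta\in\hoi01$ such that
\[
f_t(x)=c\,\Psi(a,x/\delta)\qquad\text{for all }x\text{ near }0 .
\]
\end{theorem}

\subsection{Removing the Exponential and the Logarithm}

\begin{lemma}\label{exponents}
Let $G:\R^k\times\R^m\to\R$ be globally subanalytic and put
$h(t,b,x):=f(t,x)-G(b,x)$. There is a finite set $E\subset\Q^m$ such that for
every $(t,b)\in A\times\R^k$ either $\forall^+x\;h(t,b,x)=0$, or
\begin{equation}\label{asym}
\exists c>0\ \ \forall^+x\ \ \bigl(c\,x^q\le|h(t,b,x)|\le2c\,x^q\bigr)
\end{equation}
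holds for some $q\in E$.
\end{lemma}

\begin{proof}
Since $\exp$ is definable, \eqref{asym} is a definable condition on
$(t,b,q)\in T\times\R^k\times\R^m$. For given $(t,b)$ at most one $q$
satisfies it. Indeed, if $q$ and $q'$ both do, there is $C>0$ with
$\forall^+x\;(1/C\le x^{q-q'}\le C)$. If $j$ were the last index with
$q_j\ne q_j'$, letting $x_j$ tend to $0$ would give a contradiction. So
\eqref{asym} defines a definable function $q:S\to\R^m$ on a definable set
$S\subset T\times\R^k$.

Let $(t,b)\in A\times\R^k$. Near $0$ the function $f_t$ agrees with a
globally subanalytic function. If $\xi$ is a flag over $\R$, we therefore
have $h(t,b,\xi)\in\R\gen\xi$. By Lemmas~\ref{closure}(1) and~\ref{series},
this element is zero or equal to $c'\xi^q(1+\varepsilon)$ with
$c'\in\R\setminus\{0\}$, $q\in\Q^m$ and $\varepsilon$ infinitesimal. By
\eqref{flag}, either $\forall^+x\;h(t,b,x)=0$, or $(t,b)\in S$ and
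$q(t,b)\in\Q^m$. These two cases exclude each other.

So $q$ maps the relatively open subset $S\cap(A\times\R^k)$ of $S$ into
$\Q^m$. By Lemma~\ref{finite} its image $E$ is finite.
\end{proof}

\begin{lemma}\label{key}
Let $M\preceq M^*$ be elementary extensions of $\Rae$, and let $\xi$ be a
flag over $M$ in $M^*$. Suppose that $t\in M^n$ lies in every definable
subset of $\R^n$ containing $A$, interpreted in $M$. Then
$f(t,\xi)\in M\gen\xi$.
\end{lemma}

\begin{proof}
Let $K:=M\gen\xi$ and take $Y$ from Lemma~\ref{closure}(2). Then
$f(t,\xi)\in M\gen Y=K\gen{Y'}$, where
$Y':=Y\setminus\{1/\xi_1,\ldots,1/\xi_m\}$. By Lemma~\ref{series}(1), $Y'$ is
independent over $K$.

Assume that $f(t,\xi)\notin K$. By Lemma~\ref{valprop} there is $\theta\in K$
with $v(f(t,\xi)-\theta)\notin vK$. Write $\theta=G(b,\xi)$ with $G$ globally
subanalytic and $b\in M^k$. Take $h$ and $E$ from Lemma~\ref{exponents}.
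Because $E$ is finite, the set of parameters in $T$ for which the conclusion
of that lemma holds for all $b$ is definable. It contains $A$, hence it
contains $t$.

Now $h(t,b,\xi)=f(t,\xi)-\theta\neq0$. So \eqref{flag} gives $q\in E$ and a
positive $c\in M$ with $c\,\xi^q\le|h(t,b,\xi)|\le2c\,\xi^q$. Since $q$ is
rational, $v(f(t,\xi)-\theta)=v(c\,\xi^q)\in vK$. This is a contradiction.
\end{proof}

\begin{definition}
A \textbf{shape} is a tuple $\sigma=(q,p_1,\ldots,p_l,H)$, where
$q,p_1,\ldots,p_l\in\Q^m$ and $H=\sum_\gamma H_\gamma a^\gamma$ is a real
power series in $l$ variables which converges absolutely on the closed
polydisc of radius $2$. We denote by $T_\sigma$ the definable set of all
$t\in T$ for which there are $c\in\R$ and $a\in\R^l$ with
\begin{equation}\label{shape}
\forall^+x\ \Bigl(\max_i|a_ix^{p_i}|\le1\ \text{ and }\
f(t,x)=c\,x^qH(a_1x^{p_1},\ldots,a_lx^{p_l})\Bigr).
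\end{equation}
\end{definition}

\begin{lemma}\label{cover}
Finitely many of the sets $T_\sigma$ cover $A$.
\end{lemma}

\begin{proof}
Assume the contrary. Then the definable sets containing $A$, together with
the sets $T\setminus T_\sigma$, have the finite intersection property. By
compactness there are an elementary extension $M$ and a point $t\in M^n$
lying in all of them. Let $\xi$ be a flag over $M$. By Lemmas~\ref{key}
and~\ref{series},
\[
f(t,\xi)=c\,\xi^qH(a_1\xi^{p_1},\ldots,a_l\xi^{p_l})
\]
with $c,a_i\in M$ (possibly $c=0$), rational exponents, infinitesimal
arguments $a_i\xi^{p_i}$, and a convergent real power series $H$. After
rescaling the variables of $H$ and the $a_i$ by a real constant,
$\sigma:=(q,p_1,\ldots,p_l,H)$ is a shape. By \eqref{flag} we get
$t\in T_\sigma$, a contradiction.
\end{proof}

\subsection{Extracting the Taylor Series}

The identity in \eqref{shape} is only known on a thin region. We recover the
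whole germ by discarding the terms whose exponents are not in $\N_0^m$.
Splitting a series according to its exponents is also the idea behind the
proofs of Tamm's theorem in \cite{DM2} and~\cite{KO}.

For a shape $\sigma$ and $\gamma\in\N_0^l$ put
$e(\gamma):=q+\gamma_1p_1+\cdots+\gamma_lp_l$, and define
\[
\Psi_\sigma(a,z):=\sum_{\gamma:\ e(\gamma)\in\N_0^m}H_\gamma\,a^\gamma z^{e(\gamma)} .
\]
This real power series converges absolutely when all $|a_i|\le2$ and all
$|z_j|\le1$.

\begin{lemma}\label{extract}
Let $t\in A\cap T_\sigma$. There are $c'\in\R$, $a'\in[-1,1]^l$ and
$s\in\R_{>0}^m$ such that
$f_t(x)=c'\,\Psi_\sigma(a',x_1/s_1,\ldots,x_m/s_m)$ for all $x$ near $0$.
\end{lemma}

\begin{proof}
Take $c$ and $a$ as in \eqref{shape}. Choose $\varepsilon>0$ such that the
Taylor series $\sum_\alpha f_\alpha x^\alpha$ of $f_t$ converges absolutely
to $f_t$ on $[-\varepsilon,\varepsilon]^m$. The set of
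$x\in\oi0\varepsilon^m$ satisfying the condition in \eqref{shape} is
definable, and it has positive measure by Fubini's theorem. By cell
decomposition it contains a non-empty open box $Q$.

Let $d\in\N$ be a common denominator of the entries of $q,p_1,\ldots,p_l$.
The set $\Omega:=\{w\in\C^m\mid(|w_1|^d,\ldots,|w_m|^d)\in Q\}$ is a product
of annuli, and $|a_iw^{dp_i}|\le1$ on $\Omega$. Hence both series
\[
\sum_{\alpha\in\N_0^m}f_\alpha w^{d\alpha}\qquad\text{and}\qquad
c\sum_{\gamma\in\N_0^l}H_\gamma\,a^\gamma w^{d\,e(\gamma)}
\]
converge absolutely and locally uniformly on $\Omega$. Their sums agree on
$\Omega\cap\R_{>0}^m$, and therefore on the connected set $\Omega$. Comparing
Laurent coefficients, we obtain
\[
f_\alpha=c\sum_{\gamma:\ e(\gamma)=\alpha}H_\gamma\,a^\gamma
\qquad\text{for all }\alpha\in\N_0^m .
\]
Pick $s\in Q$ and put $c':=c\,s^q$ and $a_i':=a_is^{p_i}\in[-1,1]$. Then
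$f_\alpha s^\alpha=c'\sum_{e(\gamma)=\alpha}H_\gamma(a')^\gamma$. The
right-hand side is the coefficient of $z^\alpha$ in $c'\,\Psi_\sigma(a',z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
By Lemma~\ref{cover} there are shapes $\sigma_1,\ldots,\sigma_k$ with
$A\subset T_{\sigma_1}\cup\cdots\cup T_{\sigma_k}$. Adding dummy variables,
we may assume that their series have the same number of variables. With new
variables $\beta_1,\ldots,\beta_k$ and $\eta_1,\ldots,\eta_m$ put
\[
\Psi(a,\beta,\eta,z):=\sum_{\nu=1}^k\beta_\nu\,
\Psi_{\sigma_\nu}(a,\eta_1z_1/4,\ldots,\eta_mz_m/4).
\]
This series converges absolutely on the closed polydisc of radius $2$. Given
$t\in A\cap T_{\sigma_\nu}$, take $c',a',s$ from Lemma~\ref{extract}. Let
$\beta$ be the $\nu$-th unit vector, $\delta:=\min\{1,s_1/4,\ldots,s_m/4\}$
and $\eta_j:=4\delta/s_j\in\hoi01$. Then
$f_t(x)=c'\,\Psi(a',\beta,\eta,x/\delta)$ near $0$.
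\end{proof}

\section{Global Complexification of Definable Functions}

\subsection{Parametrizing Germs by Their Jets}

We now replace the parameters $c,a,\delta$ of the normal form by a finite
jet. Including all translates of the germs will keep the radius from
collapsing when the base point moves. Uniform bounds on orders of vanishing,
as in the proof below, are familiar from Miller~\cite{M}.

\begin{proposition}\label{jets}
Let $\Psi$ be a real power series in $l+m$ variables which converges
absolutely on the closed polydisc of radius $2$. There are $N\in\N$, a
globally subanalytic set $B\subset\R^L$, and globally subanalytic functions
$\rho:B\to\hoi01$ and
\[
\Phi:\{(b,z)\in B\times\C^m\mid|z|<\rho(b)\}\to\C
\]
with the following properties.
\begin{itemize}
\item[(a)] Each $\Phi_b$ is holomorphic and takes real values at real points.
\item[(b)] If $g(x)=c\,\Psi(a,x/\delta)$ with $c\in\R$, $a\in[-1,1]^l$ and
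$\delta\in\hoi01$, then $b:=j^Ng(0)\in B$ and $\Phi_b=g$ near $0$.
\item[(c)] Let $b\in B$ and $w\in\R^m$ with $|w|<\rho(b)$. Then
$b':=j^N\Phi_b(w)\in B$ and $\rho(b')\ge\rho(b)-|w|$. Moreover,
$\Phi_{b'}(z)=\Phi_b(w+z)$ for $|z|<\rho(b)-|w|$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of all
$\lambda=(c,a,\delta,u)\in\R\times[-1,1]^l\times\hoi01\times\R^m$ with
$|u|<\delta$. For $\lambda\in\Lambda$ put $R(\lambda):=\delta-|u|$ and
\[
G_\lambda(z):=c\,\Psi\bigl(a,(u+z)/\delta\bigr)\qquad
\text{for }z\in\C^m,\ |z|<R(\lambda).
\]
Each $G_\lambda$ is holomorphic. The map $(\lambda,z)\mapsto G_\lambda(z)$ is
globally subanalytic, because the real and imaginary parts of $\Psi$ are real
analytic on a neighborhood of the compact set
$[-1,1]^l\times\{z\in\C^m\mid|z|\le1\}$.

Consider the set of all $d\in\R$ such that
\[
0<\limsup_{z\to0}\frac{|G_\lambda(z)-G_\mu(z)|}{|z|^d}<\infty
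\qquad\text{for some }\lambda,\mu\in\Lambda .
\]
It is definable, and it consists of the orders of vanishing at $0$ of the
non-zero germs $G_\lambda-G_\mu$. So it is contained in $\N_0$, and hence it
is finite. Let $N\in\N$ be an upper bound for it. The map
$J:\Lambda\to\R^L$, $J(\lambda):=j^NG_\lambda(0)$, is globally subanalytic.
If $J(\lambda)=J(\mu)$, then $G_\lambda$ and $G_\mu$ have the same germ at
$0$, so they agree on the smaller of their two balls. We may therefore define
\[
B:=J(\Lambda),\qquad \rho(b):=\sup\{R(\lambda)\mid J(\lambda)=b\},
\]
and $\Phi(b,z):=G_\lambda(z)$ for any $\lambda$ with $J(\lambda)=b$ and
$|z|<R(\lambda)$. These are first-order definitions in $\Ran$. Properties (a)
and (b) are clear.

For (c), take any $\lambda=(c,a,\delta,u)$ with $J(\lambda)=b$ and
$R(\lambda)>|w|$. Then $\lambda':=(c,a,\delta,u+w)$ lies in $\Lambda$ and
$R(\lambda')\ge R(\lambda)-|w|$. For small $z$ we have
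$G_{\lambda'}(z)=\Phi_b(w+z)$, so $J(\lambda')=b'$. Taking the supremum over
$\lambda$ gives $\rho(b')\ge\rho(b)-|w|$. The last assertion follows from the
identity theorem.
\end{proof}

\subsection{Proofs of Theorems A, B, C(1) and D}

\begin{proof}[Proof of Theorem~B]
Extend $f$ by $0$ outside $X$. Apply Theorem~\ref{normal} to the family
$((t,x),u)\mapsto f(t,x+u)$ with $A=T=X$. Apply Proposition~\ref{jets} to the
resulting series $\Psi$, and extend $\rho$ and $\Phi$ by $0$. By property
(b), every $(t,x)\in X$ satisfies $j^Nf_t(x)\in B$ and
\begin{equation}\label{taylor}
f_t(x+u)=\Phi(j^Nf_t(x),u)\qquad\text{for all small }u\in\R^m .
\end{equation}
In particular, $X\subset Z$ and $F|_X=f$.

Fix $(t,x_0)\in X$ and let $b:=j^Nf_t(x_0)$. By \eqref{taylor}, every $x$
near $x_0$ lies in $X_t$ and satisfies $j^Nf_t(x)=j^N\Phi_b(x-x_0)$. For such
$x$, property (c) gives
\begin{equation}\label{lsc}
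\rho(j^Nf_t(x))\ge\rho(b)-|x-x_0| .
\end{equation}
If moreover $|x-x_0|+|y|<\rho(b)$, it gives $x+iy\in Z_t$ and
\[
F(t,x+iy)=\Phi_b(x+iy-x_0).
\]
Now let $x_0+iy_0\in Z_t$, that is, $|y_0|<\rho(b)$. Then the above applies
to all $x+iy$ near $x_0+iy_0$. So $Z_t$ is open and $F_t$ is holomorphic.
\end{proof}

\begin{proof}[Proofs of Theorem~A and Theorem~C(1)]
If $f$ is definable in $\mathcal S$, then so are its partial derivatives with
respect to $x$. Since $\mathcal S$ contains $\Ran$, the set $Z$ and the
function $F$ are definable in $\mathcal S$. Theorem~A is the case $n=0$ and
$\mathcal S=\Rae$.
\end{proof}

\begin{remark}
Restricting $F$ to the points at which some of the coordinates of $z$ are
real shows that these structures also have \emph{high} parametric global
complexification in the sense of \cite[Section~2]{O1}.
\end{remark}

\begin{proof}[Proof of Theorem~D]
Extend $f$ by $0$ outside $U$. The set $A$ of points of $U$ at which $f$ is
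real analytic is open. Apply Theorem~\ref{normal} to the family
$(t,x)\mapsto f(t+x)$ with $T=U$ and this $A$. Let $A'$ be the set of all
$t\in U$ for which there are $c\in\R$, $a\in[-1,1]^l$ and
$0<\varepsilon<\delta\le1$ with
\[
f(t+x)=c\,\Psi(a,x/\delta)\qquad\text{whenever }|x|<\varepsilon .
\]
The set $A'$ is definable. The theorem says that $A\subset A'$, and clearly
$A'\subset A$.
\end{proof}

\section{Log-Analytic and Restricted Log-Exp-Analytic Functions}

In this section $X\subset\R^n\times\R^m$ is definable and fiberwise open.

\subsection{Log-Analytic Functions}

Kaiser and Opris \cite[Theorem~A]{KO} proved that derivatives of log-analytic
functions are log-analytic. We need this with parameters and with control of
the order. The proof below is a short version of their argument.

\begin{lemma}\label{derivative}
Let $g:X\to\R$ be log-analytic of order at most $r$, and assume that every
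$g_t$ is differentiable. Then $g':=\partial g/\partial x_i$ is log-analytic
of order at most $r$.
\end{lemma}

\begin{proof}
For a tuple $e$ in an elementary extension, let $K_j(e)$ be the set of values
at $e$ of the log-terms of depth at most $j$. Then $K_0(e)=\gen e$ and
$K_{j+1}(e)=K_j(e)\gen{\log(K_j(e))}$. The function $g'$ is definable. So by
compactness it suffices to show that $g'(e)\in K_r(e)$ for every elementary
extension $M$ and every point $e$ of $X$ in $M$. We may assume that
$g'(e)\ne0$.

Let $\xi$ be a flag of length one over $M$ and put $\ell_k:=\log_k(1/\xi)$.
By Lemma~\ref{closure}(1) the $\ell_k$ are independent over $M$, hence over
each $K_j(e)$. Lemma~\ref{series}(2) and induction on $j$ give
$K_j(e,\xi)\subset K_j(e)\gen{\ell_0,\ldots,\ell_j}$. Let $\Delta$ be the
difference quotient of $g$ at $e$ in the variable $x_i$ with increment $\xi$.
Then $\Delta\in K_r(e)\gen{\ell_0,\ldots,\ell_r}$.

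Call an element \emph{negligible} if its absolute value is smaller than all
positive elements of $M$. The difference $\Delta-g'(e)$ is negligible. By
Lemma~\ref{series},
\[
\Delta=c\,\ell^qH(a_1\ell^{p_1},\ldots,a_l\ell^{p_l})
\]
with $c,a_\nu\in K_r(e)$ and infinitesimal arguments. We have $q=0$, since
$v(\Delta)=v(g'(e))\in vM$. By Lemma~\ref{closure}(1), every argument
$a_\nu\ell^{p_\nu}$ with $p_\nu\ne0$ is negligible. Replacing these arguments
by $0$ yields an element $\Delta_0\in K_r(e)$. Since $H$ is Lipschitz near
$0$, the difference $\Delta-\Delta_0$ is negligible. So $g'(e)-\Delta_0$ is a
negligible element of $M$, and $g'(e)=\Delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~C(2)]
By Lemma~\ref{derivative}, the components of $(t,x)\mapsto j^Nf_t(x)$ are
log-analytic of order at most $r$. The function $F$ is a globally subanalytic
function of these components and of $y$. So it is log-analytic of order at
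most $r$.
\end{proof}

\subsection{Restricted Log-Exp-Analytic Functions}

\begin{theorem}\label{restricted}
Let $f:X\to\R$ be definable, and assume that every $f_t$ is real analytic.
Then $f$ is restricted log-exp-analytic in $x$.
\end{theorem}

\begin{proof}
Take $N,\rho,\Phi$ from the proof of Theorem~B. Call a definable set
$W\subset X$ \emph{good} if $\one_Wf:X\to\R$ is restricted log-exp-analytic
in $x$. Definable subsets of good sets are good, and so are finite unions of
good sets. We show by induction on $\dim C$ that every definable $C\subset X$
lies in a fiberwise open good set. The case $C=X$ is the theorem, and the
case $C=\emptyset$ is trivial.

\medskip\noindent{\bf Step 1: Parametrize $C$ by terms.}
We may assume that $C$ is a cell. Then there is $I\subset\{1,\ldots,m\}$ such
that the projection $(t,x)\mapsto(t,x_I)$ maps $C$ homeomorphically onto a
fiberwise open set $D\subset\R^n\times\R^I$. Write the inverse as
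$(t,u)\mapsto(t,\varphi(t,u))$ and put $b(t,u):=j^Nf_t(\varphi(t,u))$.

By Fact~\ref{terms} and cell decomposition, $D$ is a finite union of
definable sets $D'$ on which the components of $\varphi$ and $b$ are given by
terms all of whose subterms are continuous on $D'$. The points of $D'$ which
are not interior relative to $D$ lie in
$\overline{D\setminus D'}\setminus(D\setminus D')$. They form a set of
dimension less than $\dim C$, so the inductive hypothesis covers the
corresponding part of $C$. We may thus replace $D$ by the relative interior
of one $D'$, and $C$ by the corresponding part. The new $D$ is still
fiberwise open. On it, $\varphi$ and $b$ are given by fixed terms with
continuous subterms.

\medskip\noindent{\bf Step 2: Construct a neighborhood of $C$.}
For $(t,u)\in D$ put
\[
\varepsilon(t,u):=\min\bigl\{\rho(b(t,u)),\
\dist(\varphi(t,u),\R^m\setminus X_t),\ \dist(u,\R^I\setminus D_t)\bigr\}.
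\]
This function is definable and positive. By \eqref{lsc} it is lower
semicontinuous in $u$. Hence
\[
P:=\{(t,x)\mid(t,x_I)\in D,\ |x-\varphi(t,x_I)|<\varepsilon(t,x_I)\}
\]
is fiberwise open, and $C\subset P\subset X$. Apply \eqref{taylor} and the
identity theorem on the real ball of radius $\varepsilon(t,u)$ around
$\varphi(t,u)$. This gives
\begin{equation}\label{tube}
f(t,x)=\Phi\bigl(b(t,x_I),\,x-\varphi(t,x_I)\bigr)\qquad\text{for }(t,x)\in P .
\end{equation}
The set $\{(t,x)\in X\mid x\in\overline{C_t}\setminus C_t\}$ is contained in
$\overline C\setminus C$. By the inductive hypothesis it lies in a fiberwise
open good set $W$. Put $P':=P\setminus W$. It suffices to show that $P'$ is
good, since $P\cup W$ is then a fiberwise open good set containing $C$.

\medskip\noindent{\bf Step 3: If $x\in X_t\cap\overline{P'_t}$, then
$x_I\in D_t$.}
Assume that $x_I\notin D_t$, and choose points $x^{(\nu)}\in P'_t$ converging
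to $x$. Then
\[
|x^{(\nu)}-\varphi(t,x^{(\nu)}_I)|<\dist(x^{(\nu)}_I,\R^I\setminus D_t)
\le|x^{(\nu)}_I-x_I|\longrightarrow0 .
\]
So $x\in\overline{C_t}$. Also $x\notin C_t$, because $x_I\notin D_t$. Hence
$x\in W_t$. This is impossible, since $W_t$ is open and disjoint from $P'_t$.

\medskip\noindent{\bf Step 4: The set $P'$ is good.}
Let $\tau$ be a subterm of one of the terms fixed in Step~1. Define
$\hat\tau:X\to\R$ to be $\tau(t,x_I)$ on $P'$ and $0$ elsewhere. By Step~3
and the continuity of $\tau$ on $D$, the function $\hat\tau$ is locally
bounded in $x$.

By induction on $\tau$, it is also restricted log-exp-analytic in $x$.
Indeed, if $\tau$ is a variable, then $\hat\tau$ is log-analytic. If
$\tau=G(\tau_1,\ldots,\tau_k)$, where $G$ is globally subanalytic or
$G=\log$, then $\hat\tau=\one_{P'}G(\hat\tau_1,\ldots,\hat\tau_k)$. If
$\tau=\exp(\tau_1)$, then $\hat\tau=\one_{P'}\exp(\hat\tau_1)$, and
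$\hat\tau_1$ is locally bounded in $x$.

Finally, \eqref{tube} gives
$\one_{P'}f=\one_{P'}\Phi(\hat b,x-\hat\varphi)$. So $P'$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~C(3)]
Apply Theorem~\ref{restricted} to $f$. Apply it also to the real and
imaginary parts of $F$, which are definable and real analytic on each fiber
$Z_t\subset\R^{2m}$.
\end{proof}

\section{A Structure without Global Complexification}

A structure is \emph{polynomially bounded} if every definable function
$\R\to\R$ is bounded by a power of the variable near $+\infty$. We construct
a function in a quasianalytic class whose poles approach the real axis too
fast for such a structure.

\begin{fact}[Rolin, Speissegger and Wilkie~\cite{RSW}]\label{RSW}
Let $1\le\kappa_0\le\kappa_1\le\cdots$ be a sequence such that
$(\kappa_p/p!)_p$ is logarithmically convex and
$\sum_p\kappa_p/\kappa_{p+1}=\infty$. Expand the real field by all
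restrictions $g|_{[-1,1]^k}$, where $g$ is $C^\infty$ on a neighborhood of
$[-1,1]^k$ and satisfies
$|\partial^\alpha g|\le C^{|\alpha|+1}\kappa_{|\alpha|}$ there, for some
$C>0$ and all $\alpha$. The resulting structure is o-minimal and polynomially
bounded.
\end{fact}

\begin{proof}[Proof of Theorem~E]
Put $\mu_p:=\prod_{\nu=1}^p\log(\nu+e)$ and $\kappa_p:=p!\,\mu_p$. The
quotients $\mu_{p+1}/\mu_p$ increase to infinity, and
\[
\sum_{p\ge0}\frac{\kappa_p}{\kappa_{p+1}}
=\sum_{p\ge1}\frac1{p\log(p+e)}=\infty .
\]
So Fact~\ref{RSW} provides a polynomially bounded o-minimal structure
$\mathcal S$. It contains $\Ran$ because $\kappa_p\ge p!$.

For $k\in\N$ let $\varepsilon_k:=e^{-k}$ and
\[
g_k(x):=\frac{\varepsilon_k^2}{(x-1/k)^2+\varepsilon_k^2}.
\]
On $\R$ this is the real part of $i\varepsilon_k/(x-1/k+i\varepsilon_k)$.
Hence $|g_k^{(p)}|\le p!\,\varepsilon_k^{-p}$ on $\R$. The number
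$C_k:=\sup_{p\ge0}\varepsilon_k^{-p}/\mu_p$ is finite and at least $1$. Put
\[
g:=\sum_{k\ge1}2^{-k}C_k^{-1}g_k .
\]
Then $g$ is $C^\infty$ on $\R$ and $|g^{(p)}|\le\kappa_p$ for all $p$. So
$f:=g|_{\oi01}$ is definable in $\mathcal S$. The functions $g_k$ tend to $0$
uniformly on compact subsets of $\C\setminus\{0\}$. Hence the series defines
a meromorphic function on $\C\setminus\{0\}$, whose poles are exactly the
points $1/k\pm i\varepsilon_k$. In particular, $f$ is real analytic.

Suppose that $f$ has an $\mathcal S$-definable holomorphic extension
$F:V\to\C$. The function $d(x):=\min\{x,\dist(x,\C\setminus V)\}$ is positive
on $\oi01$ and definable in $\mathcal S$. On the disc of radius $d(x)$ around
$x$, the identity theorem gives $F=g$. So this disc contains no pole of $g$.
It follows that $d(1/k)\le e^{-k}$ for all $k\ge2$. Thus $s\mapsto1/d(1/s)$
is not bounded by any power of $s$, a contradiction.
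\end{proof}

\section{Discussions and Conclusions}

Global complexification holds, with parameters, in every structure between
$\Ran$ and $\Rae$. Neither bound can simply be omitted, as $\R_{\exp}$ and
Theorem~E show. The reason for the positive result is Theorem~\ref{normal}:
in a definable family of analytic germs, the exponential function only
affects the way the parameters of a globally subanalytic family are chosen.
Since our proof uses compactness, it gives no explicit bound for the order
$N$ of the jet. Our arguments also leave the following two questions open.

\medskip\noindent{\bf Question 1.}
{\it Does the expansion of $\R_{\exp}$ by the restricted sine function have
global complexification?}

\medskip\noindent
The function $\Phi$ of Theorem~B is globally subanalytic, but we do not know
whether it can be chosen definable in this smaller structure.

\medskip\noindent{\bf Question 2.}
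{\it Does the Pfaffian closure of $\Ran$ have global complexification?}

\medskip\noindent
Here the obstacle is Lemma~\ref{closure}(2), which rests on the description
of definable functions by terms in $\exp$ and $\log$.

\end{document}
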